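\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The dual Moser system as a Gaudin model\\
and\\
its conformally equivariant quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Duval and Valent on the classical and quantum integrability of the dual Moser system on $S^n$. The first integrals are shown to be Gaudin Hamiltonians, built from the squares of the standard generators of $\so(n+1,1)$. A symmetry argument shows that conformally equivariant quantization sends each such square to minus the square of a Lie derivative, plus a constant. Both theorems then follow from one commutator identity, without separating coordinates or curvature. The proof applies to densities of any weight, and to both conformal structures carried by the system.
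\end{abstract}

\noindent
\textbf{Keywords:} Dual Moser system, Gaudin Hamiltonians, conformal Lie algebra, conformally equivariant quantization, quantum integrability.

\tableofcontents

\section{Introduction}\label{Intro}

The geodesic flow of the ellipsoid, integrated by Jacobi and revisited by Moser \cite{Mos}, has a conformally flat companion: a second metric with the same unparametrized geodesics, found by Tabachnikov \cite{Tab} and by Topalov and Matveev \cite{TM}. Duval and Valent \cite{DV} wrote down global first integrals for this metric, named the result the \textit{dual Moser system}, and proved that it stays integrable under the conformally equivariant quantization of \cite{DLO}. We will derive their theorems directly from the action of the conformal group on the sphere.

Two approaches to the system are available in the literature:
\begin{itemize}
\item
The general theory of projectively equivalent metrics \cite{Tab,TM} yields Poisson-commuting integrals. Matveev and Topalov \cite{MT} showed that these also commute when quantized in divergence form, which is a different prescription from that of \cite{DLO}.
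\item
In \cite{DV}, the integrals are extracted from Tabachnikov's generating function, their Dirac brackets are computed, and the system is put in St\"ackel form in ellipsoidal coordinates. The quantum theorem is then obtained from the explicit second-order quantization formula of \cite{DO}, the commutator formula of \cite{DV05}, and a computation of the curvature of the St\"ackel metric and of the resulting scalar corrections. We know of no other proof of it.
\end{itemize}

Our route uses none of these results, but it does draw on two existing ideas. The first is that squares of rotation generators produce commuting Hamiltonians of Gaudin type \cite{Gau}. This was developed for spheres by Kuznetsov \cite{Kuz} and for cyclidic coordinates, with $n+2$ sites, by Kalnins, Kuznetsov and Miller \cite{KKM}; Sch\"obel and Veselov \cite{SV} expressed it through the Kohno--Drinfeld relations. The second is due to Michel \cite{Mic}, following Eastwood \cite{Eas}: on polynomials in conformal Killing fields, equivariant quantization agrees with symmetrization in the enveloping algebra up to equivariant terms of lower degree. We prove from scratch the small part of each that is needed (Lemmas \ref{LemGaudin} and \ref{LemSquare}).

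What we add is the identification of the dual Moser integrals with Gaudin Hamiltonians of $\so(n+1,1)$, in two different ways, and the resulting proof of both theorems.

\subsection{Prolegomena}\label{Prol}

Fix $n\geq2$ and $0<a_0<a_1<\cdots<a_n$. (For $n=1$ there is nothing to prove.) Greek indices $\a,\b$ run from $0$ to $n$. We write
$$
T^*S^n=\{(q,p)\in\bbR^{n+1}\times\bbR^{n+1} : |q|=1,\ p\cdot q=0\},
$$
with canonical $1$-form $p\cdot dq$, and put
$$
B=\sum_\a\frac{q_\a^2}{a_\a},
\qquad
J=\sum_\a a_\a p_\a^2.
$$
The dual Moser metric is $\rg_2=B^{-1}\sum_\a dq_\a^2\big|_{S^n}$, and its geodesic Hamiltonian is $H=\half B|p|^2$. The dual Moser system consists of the functions
\begin{equation}\label{F}
F_\a=q_\a^2\,J+\sum_{\b\neq\a}\frac{(a_\a p_\a q_\b-a_\b p_\b q_\a)^2}{a_\a-a_\b}.
\end{equation}
The St\"ackel integrals $I_1,\ldots,I_n$ of \cite{DV} are linear combinations of the $F_\a$ with constant coefficients, and $I_1=J$. The \textit{St\"ackel metric} $\rg$ is the metric on $S^n$ whose geodesic Hamiltonian is $\half J$.

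The only nonelementary result we quote is the one that defines the quantization \cite[Theorem 3.1]{DLO}. For every weight $\lambda$, there is a unique linear isomorphism $\cQ$, from fiberwise polynomial functions on $T^*S^n$ to differential operators on $\lambda$-densities, such that
\begin{enumerate}
\item[(Q1)] if $P$ is homogeneous of degree $k$, then $\cQ(P)$ has order $k$ and leading part $P(q,\ii\partial)$;
\item[(Q2)] $\cQ$ intertwines the actions of the conformal Lie algebra $\so(n+1,1)$.
\end{enumerate}
Conjugating $\cQ$ by an element of $\rO(n+1,1)$ preserves (Q1) and (Q2), so $\cQ$ is equivariant under this whole group. For $\lambda=\half$ it is the map $\cQ_{\half,\half}$ of \cite{DV}.

More generally, let $\mathrm{h}$ be a metric on $S^n$ admitting a conformal diffeomorphism $\varphi$ onto the round sphere, with cotangent lift $\Phi$. By uniqueness, the quantization attached to the conformal class of $\mathrm{h}$ is
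\begin{equation}\label{Transport}
\cQ^{\mathrm{h}}(P\circ\Phi)=\varphi^*\circ\cQ(P)\circ(\varphi^*)^{-1}.
\end{equation}
In particular $\cQ^{\rg_2}=\cQ$. The metric $\rg$ is not a multiple of $\rg_2$, but we will see that it admits such a $\varphi$ too. The quantum theorem of \cite{DV} is phrased in terms of the conformal group of $S^n$, while its proof is carried out with $\rg$. We therefore treat both $\cQ^{\rg_2}$ and $\cQ^{\rg}$.

\subsection{Main results}

We prove the two main theorems of \cite{DV} in the following form.

\begin{thm}\label{ThmClassical}
The functions $F_0,\ldots,F_n$ Poisson-commute on $T^*S^n$ with each other and with $H$, and $F_1,\ldots,F_n$ are independent on an open dense set of full measure. Thus the geodesic flow of $(S^n,\rg_2)$ is Liouville-integrable.
\end{thm}

This is deduced in Section \ref{Liouville} from Lemma \ref{LemGaudin} and Proposition \ref{ProFirst}.

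\begin{thm}\label{ThmQuantum}
Let $\mathrm{h}$ be either $\rg_2$ or $\rg$. For every weight $\lambda$, and in particular on half-densities,
$$
[\cQ^{\mathrm{h}}(F_\a),\cQ^{\mathrm{h}}(F_\b)]=0
\qquad\text{for all }\a,\b.
$$
Hence the quantizations of all linear combinations of the $F_\a$, among them $H$ and $I_1,\ldots,I_n$, commute pairwise.
\end{thm}

This comes from Lemmas \ref{LemGaudin} and \ref{LemSquare}, together with Proposition \ref{ProFirst} for $\rg_2$ and Proposition \ref{ProSecond} for $\rg$.

\subsection{Plan of the article}

Section \ref{Classical} introduces the Gaudin operators of the conformal Lie algebra, recognizes the $F_\a$ as their symbols, and proves Theorem \ref{ThmClassical}. Section \ref{Quantum} computes the quantization of the square of a generator and proves Theorem \ref{ThmQuantum}; the Neumann--Uhlenbeck system is obtained as a by-product. Section \ref{Conclusion} contains closing comments.

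\section{A Gaudin model on the sphere: the dual Moser system}\label{Classical}

\subsection{The conformal Lie algebra and its Gaudin operators}

Let $\bbR^{n+1,1}$ have an orthogonal basis $e_0,\ldots,e_{n+1}$ with $\la e_i,e_i\ra=\eps_i$, where $\eps_0=\cdots=\eps_n=1$ and $\eps_{n+1}=-1$. Latin indices $i,j,k$ run from $0$ to $n+1$. We identify $q\in S^n$ with the null line through $q+e_{n+1}$; this gives the conformal action of $\rO(n+1,1)$ on $S^n$.

For $u,v\in\bbR^{n+1,1}$, the linear vector field $x\mapsto\la u,x\ra v-\la v,x\ra u$ induces a conformal vector field $X_{u,v}$ on $S^n$. Denote by $L_{u,v}$ the Lie derivative of $\lambda$-densities along $X_{u,v}$, and by $M_{u,v}=p\cdot X_{u,v}$ its principal symbol. For $(u,v)=(e_i,e_j)$ we write $X_{ij}$, $L_{ij}$, $M_{ij}$.

Thus $X_{ij}$ is induced by $x_i\partial_j-x_j\partial_i$, where $x_i=\eps_ix^i$ and $\partial_i=\partial/\partial x^i$. In terms of $q_\a=x^\a/x^{n+1}$, the $X_{\a\b}$ are the infinitesimal rotations, while $X_{\a,n+1}=e_\a-q_\a q$ is the spherical gradient of $q_\a$. Therefore, on $T^*S^n$,
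\begin{equation}\label{M}
M_{\a\b}=q_\a p_\b-q_\b p_\a,
\qquad
M_{\a,n+1}=p_\a,
\qquad
\sum_\b M_{\a\b}^2=p_\a^2+q_\a^2|p|^2.
\end{equation}

Given distinct nonzero numbers $z_0,\ldots,z_n$, set $z_{n+1}=0$ and $z_{ij}=z_i-z_j$. Define
$$
t_{ij}=t_{ji}=\eps_i\eps_jL_{ij}^2,
\qquad
G_\a(z)=\sum_{j\neq\a}\frac{t_{\a j}}{z_{\a j}}.
$$
By (\ref{M}), the principal symbol of the Gaudin operator $G_\a(z)$ is
\begin{equation}\label{Gamma}
\Gamma_\a(z)=\sum_{j\neq\a}\frac{\eps_jM_{\a j}^2}{z_{\a j}}
=\sum_{\b\neq\a}\frac{M_{\a\b}^2}{z_\a-z_\b}-\frac{p_\a^2}{z_\a}.
\end{equation}
The next lemma and its proof are standard; compare \cite{Gau,SV}.

\begin{lem}\label{LemGaudin}
One has $[G_\a(z),G_\b(z)]=0$ and $\{\Gamma_\a(z),\Gamma_\b(z)\}=0$ for all $\a,\b$.
\end{lem}

\begin{proof}
Generators with disjoint pairs of indices commute. For distinct $i,j,k$ we have $[L_{ij},L_{ik}]=-\eps_iL_{jk}$ and $[L_{ij},L_{jk}]=\eps_jL_{ik}$. Hence $L_{ij}$ commutes with $\eps_iL_{ik}^2+\eps_jL_{jk}^2$, so that
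$$
[t_{ij},t_{ik}+t_{jk}]=0.
$$
For distinct $\a,\b,k$ these relations give
$$
w_k:=[t_{\a\b},t_{\b k}]=[t_{\a k},t_{\a\b}]=-[t_{\a k},t_{\b k}].
$$
It follows that, for $\a\neq\b$,
$$
[G_\a(z),G_\b(z)]
=\sum_{k\neq\a,\b}w_k\left(\frac{1}{z_{\a\b}z_{\b k}}-\frac{1}{z_{\a k}z_{\a\b}}-\frac{1}{z_{\a k}z_{\b k}}\right)=0,
$$
because $z_{\a k}-z_{\b k}-z_{\a\b}=0$. The third-order symbol of this commutator is, up to sign, the Poisson bracket of $\Gamma_\a(z)$ and $\Gamma_\b(z)$.
\end{proof}

\subsection{The first integrals in Gaudin form}

\begin{pro}\label{ProFirst}
Put $b_\a=1/a_\a$. Then, on $T^*S^n$,
\begin{equation}\label{First}
F_\a=a_\a p_\a^2+\sum_{\b\neq\a}\frac{a_\a a_\b}{a_\a-a_\b}M_{\a\b}^2=-\Gamma_\a(b).
\end{equation}
\end{pro}

\begin{proof}
Expanding the squares shows that
$$
(a_\a p_\a q_\b-a_\b p_\b q_\a)^2
=a_\a a_\b M_{\a\b}^2+(a_\a-a_\b)(a_\a p_\a^2q_\b^2-a_\b p_\b^2q_\a^2).
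$$
Divide by $a_\a-a_\b$ and sum over $\b\neq\a$. The last term contributes $a_\a p_\a^2-q_\a^2J$, which proves the first equality. The second follows from $a_\a a_\b/(a_\a-a_\b)=-1/(b_\a-b_\b)$.
\end{proof}

\subsection{Liouville integrability}\label{Liouville}

\begin{proof}[Proof of Theorem \ref{ThmClassical}]
The $F_\a$ are in involution by Lemma \ref{LemGaudin} and Proposition \ref{ProFirst}. They commute with $H$ because (\ref{Gamma}) and (\ref{M}) give
\begin{align*}
\sum_\a b_\a^2F_\a
&=\sum_\a b_\a p_\a^2-\sum_{\a<\b}(b_\a+b_\b)M_{\a\b}^2\\
&=\sum_\a b_\a\Big(p_\a^2-\sum_\b M_{\a\b}^2\Big)=-B|p|^2=-2H.
\end{align*}
On the fiber over $q=e_0$, whose coordinates are $p_1,\ldots,p_n$, Equation (\ref{First}) reads
$$
F_\a=\frac{a_\a^2}{a_\a-a_0}\,p_\a^2,
\qquad \a=1,\ldots,n.
$$
So the real-analytic form $dF_1\wedge\cdots\wedge dF_n$ is not identically zero. Since $T^*S^n$ is connected, its zero set is closed, nowhere dense and of measure zero.
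\end{proof}

\subsection{The St\"ackel metric and a second Gaudin form}

The following change of variables is needed only for the case $\mathrm{h}=\rg$ of Theorem \ref{ThmQuantum}. It exchanges the parameters $a_\a$ and $1/a_\a$.

\begin{pro}\label{ProSecond}
The map $\varphi:q\mapsto q'$, where $q'_\a=q_\a/\sqrt{a_\a B}$, is a conformal diffeomorphism from $(S^n,\rg)$ onto the round sphere. Its cotangent lift $\Phi$ satisfies
\begin{equation}\label{Second}
F_\a=a_\a^2\,\Gamma_\a(a)\circ\Phi.
\end{equation}
\end{pro}

\begin{proof}
The map $\varphi$ is an invertible linear map followed by normalization, hence a diffeomorphism of $S^n$. Its lift is given by $p'_\a=\sqrt{a_\a B}\,p_\a$, since $p\cdot q=0$ implies $p'\cdot q'=0$ and $p'\cdot dq'=p\cdot dq$. Thus $|p'|^2=BJ$, which says that $\varphi$ is conformal.

Write $M'_{\a\b}=M_{\a\b}\circ\Phi$. Substituting in (\ref{F}), and then using the last identity of (\ref{M}) for the primed variables, we get
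\begin{align*}
F_\a
&=a_\a\Big((q'_\a)^2|p'|^2+\sum_{\b\neq\a}\frac{a_\b}{a_\a-a_\b}(M'_{\a\b})^2\Big)\\
&=a_\a\Big(-(p'_\a)^2+\sum_{\b\neq\a}\frac{a_\a}{a_\a-a_\b}(M'_{\a\b})^2\Big).
\end{align*}
By (\ref{Gamma}), this is (\ref{Second}).
\end{proof}

\section{Quantum integrability}\label{Quantum}

As in \cite{DV}, a system is called quantum integrable when its quantized first integrals commute. In view of Section \ref{Classical}, it only remains to quantize the squares $M_{ij}^2$.

\subsection{Conformally equivariant quantization of a square}

\begin{lem}\label{LemSquare}
There is a constant $\kappa$, depending only on $n$ and $\lambda$, such that
\begin{equation}\label{Square}
\cQ(M_{ij}^2)=-L_{ij}^2+\kappa\,\eps_i\eps_j
\qquad\text{for all }i\neq j.
\end{equation}
\end{lem}

\begin{proof}
Put $D(u,v)=\cQ(M_{u,v}^2)+L_{u,v}^2$. This operator has order at most one, by (Q1), and it depends quadratically on $u\wedge v$. By equivariance, $\gamma\in\rO(n+1,1)$ transforms it into $D(\gamma u,\gamma v)$.

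Consider first $D=D(e_0,e_{n+1})$. The stabilizer $K=\rO(1,1)\times\rO(n)$ of the plane spanned by $e_0$ and $e_{n+1}$ preserves $e_0\wedge e_{n+1}$ up to sign, so it fixes $D$. This group has two further properties.
\begin{itemize}
\item It is transitive on the dense set $U=S^n\setminus\{\pm e_0\}$. Indeed, it contains the flow of $X_{0,n+1}$, the gradient of $q_0$, which brings every point of $U$ to the equator $q_0=0$; and $\rO(n)$ is transitive on the equator.
\item It contains the map $q\mapsto(-q_0,q_1,-q_2,\ldots,-q_n)$, which fixes $e_1\in U$ and acts as $-1$ on the tangent space at that point.
\end{itemize}
The first-order symbol of $D$ is a $K$-invariant vector field. It vanishes at $e_1$ by the second property, hence on $U$ by the first, hence everywhere. So $D$ is multiplication by a $K$-invariant function. By the first property again, this function is a constant, which we call $-\kappa$.

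Now let $\delta(u,v)=\la u,u\ra\la v,v\ra-\la u,v\ra^2$. If $\delta(u,v)<0$, then $u$ and $v$ span a Lorentzian plane, so
$$
u\wedge v=\sqrt{-\delta(u,v)}\;\gamma e_0\wedge\gamma e_{n+1}
$$
for some $\gamma\in\rO(n+1,1)$. Consequently $D(u,v)=\kappa\,\delta(u,v)$. This identity is polynomial in $(u,v)$ and holds on a nonempty open set, so it holds for all $u,v$. Taking $(u,v)=(e_i,e_j)$ gives (\ref{Square}).
\end{proof}

\subsection{The quantum dual Moser system}

\begin{proof}[Proof of Theorem \ref{ThmQuantum}]
By (\ref{Gamma}) and Lemma \ref{LemSquare},
\begin{equation}\label{QGamma}
\cQ(\Gamma_\a(z))=-G_\a(z)+\kappa\sum_{j\neq\a}\frac{1}{z_{\a j}}.
\end{equation}
Propositions \ref{ProFirst} and \ref{ProSecond}, with (\ref{Transport}), then give
\begin{align*}
\cQ^{\rg_2}(F_\a)&=G_\a(b)+\const,\\
\cQ^{\rg}(F_\a)&=-a_\a^2\;\varphi^*\circ G_\a(a)\circ(\varphi^*)^{-1}+\const.
\end{align*}
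Each of these two families is commutative by Lemma \ref{LemGaudin}.
\end{proof}

\begin{rmk}
The value of $\kappa$ plays no part in the proof, but it is easily found, and it makes (\ref{QGamma}) explicit. Summing the last identity of (\ref{M}) over $\a$ gives $\sum_{i<j}\eps_i\eps_jM_{ij}^2=0$. Hence the Casimir operator $\sum_{i<j}t_{ij}$ equals $\binom{n+2}{2}\kappa$. Apply it to the $\lambda$-th power of the round volume density. The rotations annihilate this density, and $X_{\a,n+1}$ has divergence $-nq_\a$, so the eigenvalue is
$$
\sum_\a\big(n\lambda(1-q_\a^2)-n^2\lambda^2q_\a^2\big)=n^2\lambda(1-\lambda).
$$
Therefore
$$
\kappa=\frac{2n^2\lambda(1-\lambda)}{(n+1)(n+2)}.
$$
For $\lambda=\half$ this yields $\cQ(|p|^2)=-\Delta+n^3/(4(n+2))$, where $\Delta$ is the round Laplacian, in agreement with the formula of \cite{DO}.
\end{rmk}

\subsection{The quantum Neumann--Uhlenbeck system}

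The same two lemmas recover the companion result of \cite{DV} on the Neumann--Uhlenbeck integrals
$$
N_\a=q_\a^2+\sum_{\b\neq\a}\frac{M_{\a\b}^2}{a_\a-a_\b}.
$$

\begin{pro}
For every weight $\lambda$, the operators $\cQ(N_\a)$ commute pairwise.
\end{pro}

\begin{proof}
By (Q1) and Lemma \ref{LemSquare}, $\cQ(N_\a)=q_\a^2-S_\a+\const$, where $S_\a=\sum_{\b\neq\a}t_{\a\b}/(a_\a-a_\b)$. The proof of Lemma \ref{LemGaudin}, with the index $n+1$ left out, shows that the $S_\a$ commute. Also, $q_\a^2$ commutes with the rotations that do not involve the index $\a$. Hence, for $\a\neq\b$,
$$
[\cQ(N_\a),\cQ(N_\b)]=\frac{[q_\a^2+q_\b^2,\,t_{\a\b}]}{a_\a-a_\b}.
$$
This vanishes because $X_{\a\b}$ annihilates $q_\a^2+q_\b^2$.
\end{proof}

\section{Conclusion and outlook}\label{Conclusion}

The dual Moser system is a Gaudin model of the conformal Lie algebra, with parameters $(1/a_0,\ldots,1/a_n,0)$ for the conformal structure of $\rg_2$ and $(a_0,\ldots,a_n,0)$ for that of $\rg$. Its integrals are combinations of squares of generators, and equivariant quantization alters such squares only by constants. This is why the quantum corrections computed in \cite{DV} cancel in every commutator, and why neither the weight $\lambda=\half$ nor their restriction $n\geq3$ is needed.

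The argument applies unchanged to the functions $\Gamma_\a(z)$ for any distinct nonzero parameters. It does use the diagonal form of the integrals in the generators $M_{ij}$, so it does not settle the broader question raised in \cite{DV}: which integrable systems of quadratic Killing tensors on conformally flat manifolds remain integrable after equivariant quantization?

\begin{thebibliography}{99}

\bibitem{DLO}
C. Duval, P. Lecomte, V. Ovsienko,
{\it Conformally equivariant quantization: existence and uniqueness},
Ann. Inst. Fourier {\bf 49} (1999) 1999--2029; \texttt{arXiv:math/9902032}.

\bibitem{DO}
C. Duval, V. Ovsienko,
{\it Conformally equivariant quantum Hamiltonians},
Selecta Math. (N.S.) {\bf 7} (2001) 291--320.

\bibitem{DV05}
C. Duval, G. Valent,
{\it Quantum integrability of quadratic Killing tensors},
J. Math. Phys. {\bf 46} (2005) 053516.

\bibitem{DV}
C. Duval, G. Valent,
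{\it A new integrable system on the sphere and conformally equivariant quantization},
J. Geom. Phys. {\bf 61} (2011) 1329--1347; \texttt{arXiv:1007.2755}.

\bibitem{Eas}
M. Eastwood,
{\it Higher symmetries of the Laplacian},
Ann. of Math. {\bf 161} (2005) 1645--1665.

\bibitem{Gau}
M. Gaudin,
{\it Diagonalisation d'une classe d'hamiltoniens de spin},
J. Physique {\bf 37} (1976) 1087--1098.

\bibitem{KKM}
E.G. Kalnins, V.B. Kuznetsov, W. Miller Jr.,
{\it Quadrics on complex Riemannian spaces of constant curvature, separation of variables, and the Gaudin magnet},
J. Math. Phys. {\bf 35} (1994) 1710--1731; \texttt{arXiv:hep-th/9308109}.

\bibitem{Kuz}
V.B. Kuznetsov,
{\it Quadrics on real Riemannian spaces of constant curvature: separation of variables and connection with Gaudin magnet},
J. Math. Phys. {\bf 33} (1992) 3240--3254.

\bibitem{MT}
V.S. Matveev, P.J. Topalov,
{\it Quantum integrability of Beltrami-Laplace operator as geodesic equivalence},
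Math. Z. {\bf 238} (2001) 833--866.

\bibitem{Mic}
J.-P. Michel,
{\it Higher symmetries of the Laplacian via quantization},
Ann. Inst. Fourier {\bf 64} (2014) 1581--1609; \texttt{arXiv:1107.5840}.

\bibitem{Mos}
J. Moser,
{\it Various aspects of integrable Hamiltonian systems},
in Dynamical Systems (C.I.M.E. Summer School, Bressanone, 1978), Progress in Mathematics {\bf 8}, Birkh\"auser, 233--289.

\bibitem{SV}
K. Sch\"obel, A.P. Veselov,
{\it Separation coordinates, moduli spaces and Stasheff polytopes},
Comm. Math. Phys. {\bf 337} (2015) 1255--1274; \texttt{arXiv:1307.6132}.

\bibitem{Tab}
S. Tabachnikov,
{\it Projectively equivalent metrics, exact transverse line fields and the geodesic flow on the ellipsoid},
Comment. Math. Helv. {\bf 74} (1999) 306--321.

\bibitem{TM}
P.J. Topalov, V.S. Matveev,
{\it Geodesic equivalence and integrability},
MPIM preprint no.~74 (1998); \texttt{arXiv:math/9911062}.

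\end{thebibliography}

\end{document}
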